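# Adaptive Linear Models with Arbitrary Nuisance Covariates: Sharp Limits for Low-Dimensional Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider a linear model with $d$ covariates, of which $k$ are collected adaptively and the rest are i.i.d. Lin, Ying, Ghosh, Khamaru and Zhang showed that least squares estimates the $k$ adaptive coefficients with scaled squared error $O(k\log n)$. Their result needs $n\gtrsim d^2\log^2 n$ and i.i.d. covariates that are sub-Gaussian and well conditioned. We prove a self-normalized bound that needs none of these conditions. It holds with universal constants for every sample size, every dimension and every distribution of the i.i.d. covariates. It gives the rate $k\log n$ for least squares whenever the adaptive covariates are polynomially bounded and their observed information matrix is not superpolynomially small. Under the assumptions of Lin et al., it reduces the required sample size to $n\gtrsim d$, and we show that this order is necessary. Finally, for $2\le k\le d\le n/2$ and bounded adaptive covariates and coefficients, we show that the minimax scaled risk has order exactly $k\log(en/k)$, for every nuisance distribution.

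## 1 Introduction

In a sequential experiment, the few variables that the experimenter controls are chosen in response to earlier outcomes. Many other variables are only recorded, and they enter the regression to reduce noise. It is natural to ask whether these recorded variables increase the statistical cost of adaptivity.

### 1.1 A quadratic sample size barrier

With $d$ arbitrarily adaptive covariates, the scaled squared error for even one coefficient can have order $d\log n$ [7, 9]. Lin et al. [12] showed that it is $O(k\log n)$ when only $k$ covariates are adaptive. Their theorems assume that the other covariates are sub-Gaussian with well-conditioned covariance, and that

$$n\ge C d^2\log^2(n/\delta), \tag{1}$$

where $\delta$ is the failure probability.

Condition (1) comes from treating the projection onto the nuisance covariates as a small perturbation. It excludes the regime where $d$ is proportional to $n$. The distributional conditions exclude heavy tails and indicators of rare categories. This leads to the question:

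> *Is independence across time, with no other assumption, enough to keep nuisance covariates out of the cost of adaptivity?*

### 1.2 Contributions

The answer is yes.

- Theorem 3.1 shows that the self-normalized bound for $k$ adaptive covariates survives, up to a universal factor and an additive logarithm, when any number of i.i.d. covariates are projected out. Their law is arbitrary, and no centering is needed.
- Corollary 3.2 gives the rate of [12, Theorems 3.1 and 3.2] with (1) replaced by $n\ge Cd$. Proposition 3.3 shows that this rate can fail under the assumptions of [12] when $n\approx 3d/2$.
- Theorem 3.4 determines the minimax rate up to universal constants. It also shows that the additive logarithm in Theorem 3.1 is necessary.

## 2 Problem set up

We observe $(x_i,z_i,y_i)\in\mathbb R^k\times\mathbb R^{d-k}\times\mathbb R$ for $i\le n$, where $n\ge2$ and

$$y_i=x_i^\top\theta^*+z_i^\top\beta^*+\varepsilon_i .$$

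The target is $\theta^*$.

**Definition 2.1** ($(k,d)$-adaptivity [12]). The data are adapted to a filtration $(\mathcal F_i)$, and each $z_i$ has a fixed law $P$ and is independent of $(\mathcal F_{i-1},x_i)$. The way $x_i$ is chosen is unrestricted.

**Assumption A.** For some $v>0$, all $i$ and all $\lambda\in\mathbb R$,

$$\mathbb E[e^{\lambda\varepsilon_i}\mid\mathcal F_{i-1},x_i,z_i]\le e^{\lambda^2v^2/2}.$$

Let $X$ and $Z$ have rows $x_i^\top$ and $z_i^\top$. Write $\mathbf P_A$ for the orthogonal projection onto the column space of $A$, and set

$$Q=I_n-\mathbf P_Z,\qquad V=X^\top QX,\qquad S=X^\top Q\varepsilon .$$

When the full Gram matrix is invertible, $V^{-1}$ is the upper left block of its inverse. The $\theta$-component $\hat\theta$ of any ordinary least squares (OLS) solution has *scaled error*

$$\|\hat\theta-\theta^*\|_V^2=\|\mathbf P_{QX}\varepsilon\|^2 .$$

This equals $S^\top V^{-1}S$ when $V\succ0$. The centered OLS estimator of [12] is OLS with $z_i$ replaced by $(1,z_i)$, which is again i.i.d.

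### 2.1 Statistical limits

The benchmark is the following bound [1, Theorem 1]. Suppose $A$ has predictable rows and $\xi_1,\dots,\xi_n$ are adapted and conditionally $v$-sub-Gaussian. Then, with probability at least $1-\delta$,

$$\|A^\top\xi\|^2_{(A^\top A+\rho I)^{-1}}\le v^2\{\log\det(I+A^\top A/\rho)+2\log(1/\delta)\}. \tag{2}$$

Applied to all the covariates, (2) gives $d\log n$. It cannot be applied to $A=QX$, because every row of $QX$ depends on the whole sample. In the other direction, Khamaru et al. [7] prove a lower bound of order $d\log n$ for a fully adaptive model with Gaussian noise and $n\ge cd^3$.

### 2.2 Related work

**Adaptive linear models.** The closest work is [12]. We know of no earlier improvement of (1). Asymptotic normality has been obtained under stability conditions [8, 16] and by debiasing [5, 7, 19]. Our bounds are finite-sample and assume no stability.

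**Self-normalized bounds.** We use the method of mixtures [1, 4]. Chen et al. [2] show that no nontrivial scale-invariant bound holds in general in dimension two or more, and the same phenomenon underlies Proposition 3.3. Our lower bound borrows from [7, 9] the idea of steering one covariate against running estimates of the other coefficients.

**Regression adjustment.** Lei and Ding [11] allow a diverging number of covariates in completely randomized experiments. Lindon et al. [13] construct confidence sequences for linear models and regression-adjusted randomized experiments.

**Probabilistic tools.** Lemma A.1 is a finite-population form of the reward-stack representation of bandit theory [10]. Lemma A.2 uses classical facts about sampling without replacement [6, 15]. The convex comparison of sub-Gaussian and Gaussian variables is known, including sharp constants [3, 17, 20]. We include a short proof with a crude constant.

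### 2.3 Notations

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\|a\|_M^2=a^\top Ma$ and $\tilde A=(I-\mathbf P_{\mathbf 1})A$. The constants $c,C>0$ are universal and may change from line to line. A subscript marks dependence on a parameter.

## 3 Main results

### 3.1 Low-dimensional estimation

For fixed $\rho>0$, define the observable quantity

$$\mathcal L_\rho=\log\det(I_k+V/\rho)+\log\big(n+\|X\|_F^2/\rho\big).$$

**Theorem 3.1.** *Let the data be $(k,d)$-adaptive and satisfy Assumption A, with $n\ge2$ and with $k,d,P$ arbitrary. For every $\rho>0$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*

$$\|S\|^2_{(V+\rho I)^{-1}}\le Cv^2\{\mathcal L_\rho+\log(1/\delta)\}. \tag{3}$$

*On the same event, if $V\succ0$, then*

$$\|\hat\theta-\theta^*\|_V^2\le Cv^2\Big(1+\frac{\rho}{\lambda_{\min}(V)}\Big)\{\mathcal L_\rho+\log(1/\delta)\}. \tag{4}$$

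*Moreover, $\mathbb E\|S\|^2_{(V+\rho I)^{-1}}\le Cv^2\,\mathbb E\mathcal L_\rho$.*

See Appendix A.2 for the proof.

Fix $a\geq 1$ and take $\rho=n^{-a}$. On the event that $\|X\|_F\le n^a$ and $\lambda_{\min}(V)\ge n^{-a}$, the bound (4) reads

$$\|\hat\theta-\theta^*\|_V^2\le Cv^2\{ak\log n+\log(1/\delta)\}.$$

Both conditions can be checked from the data. The theorem covers heavy-tailed covariates, fixed effects for any number of strata, and singular $Z$ with $d>n$.

Since $\mathcal L_\rho\ge\log n$, replacing $\delta$ by $\delta/n^2$ makes (3) and (4) hold for all $n\ge2$ simultaneously. They are therefore valid at data-dependent stopping times.

The idea of the proof is as follows. We reduce to one adaptive covariate, Gaussian noise, and a fixed population of $n$ units that arrive in random order. If the multiset of covariate values were fixed in advance, no adaptive rule could correlate these values with the noise.

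The multiset is not fixed, but we show that it can be sorted online, approximately, into $O(\log n)$ bins of prescribed sizes, using one of polynomially many schemes. The freedom left inside the bins costs only a constant per bin. The nuisance covariates then enter through a single effective dimension. This quantity controls both the fluctuations of the score and the size of the information, and the two effects cancel.

### 3.2 Sub-Gaussian nuisance covariates

The assumptions of [12] bound the Gram matrix of $X$ from below, not $V$. A linear sample size is enough to pass from one to the other.

**Assumption B.** The vector $z_i-\mathbb Ez_i$ is $\nu$-sub-Gaussian in every direction, and $\operatorname{Cov}(z_i)\succeq\sigma_{\min}I$ with $\sigma_{\min}>0$. Also $X^\top X\preceq nUI_k$ for a constant $U\ge1$. Put $K=\nu^2/\sigma_{\min}$.

**Corollary 3.2.** *Let the data be $(k,d)$-adaptive and satisfy Assumptions A and B. Let $\delta\in(0,1/2)$ and $n\ge C_Kd$. Suppose that one of the following holds:*

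- *(a) $\mathbb Ez_i=0$ and $X^\top X\succeq I_k$;*
- *(b) $\tilde X^\top\tilde X\succeq I_k$.*

*Then, with probability at least $1-\delta$,*

$$\|\hat\theta-\theta^*\|_V^2\le C_Kv^2\log\frac{nU\det(I_k+X^\top X)}{\delta}\le C_K'v^2\{k\log(nU)+\log(1/\delta)\}.$$

*In case (b), the same holds for centered OLS, with $V$ replaced by $\tilde V=\tilde X^\top(I-\mathbf P_{\tilde Z})\tilde X$.*

See Appendix A.3. Besides weakening (1), this replaces $k\log(1/\delta)$ in the simplified bounds of [12] by $\log(1/\delta)$. Case (b) puts the eigenvalue condition on the centered matrix. Such a condition is implicit in [12, Theorem 3.2], whose bound contains $\log\det(\tilde X^\top\tilde X)$.

**Proposition 3.3.** *For all large $n$ there is a model with $k=2$, $d=\lceil2n/3\rceil+2$ and i.i.d. Rademacher noise that satisfies Assumption A, Assumption B with $K=U=2$, and condition (a), for which*

$$\mathbb P\big(\|\hat\theta-\theta^*\|_V^2\ge n/5\big)\ge1/5.$$

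See Appendix A.4. Thus the linear sample size in Corollary 3.2 is necessary. For the same reason, $\lambda_{\min}(V)$ in (4) cannot be replaced by $\lambda_{\min}(X^\top X)$.

### 3.3 Single coordinate estimation and the minimax rate

The information for the first coordinate is $V_1=\min\{a^\top Va:a_1=1\}$. Since $V_1(\hat\theta_1-\theta_1^*)^2\le\|\hat\theta-\theta^*\|_V^2$, all the upper bounds above apply to a single coordinate, such as a treatment effect.

Let $\mathcal M(P)$ be the class of $(k,d)$-adaptive models with nuisance law $P$ that satisfy Assumption A with $v=1$, $\|x_i\|^2\le2$ and $\|\theta^*\|_\infty\le1$. The parameter $\beta^*$ is unrestricted.

**Theorem 3.4.** *Let $2\le k\le d\le n/2$. For every $P$,*

$$ck\log\frac{en}k\le\inf_{\check\theta}\sup_{\mathcal M(P)}\mathbb E\big[V_1(\check\theta_1-\theta_1^*)^2\big]\le\inf_{\check\theta}\sup_{\mathcal M(P)}\mathbb E\|\check\theta-\theta^*\|_V^2\le Ck\log\frac{en}k .$$

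*The same holds for $k=1$ if one coordinate of $z_i$ is identically $1$. The upper bound is attained by $\check\theta=(V+I)^{-1}X^\top Qy$, and it holds for all $d$ and all $k\le n$.*

See Appendix A.5. In the construction for $k=1$ we have $\mathbb EV=O(\log n)$, so the determinant term in $\mathcal L_1$ has mean $O(\log\log n)$. The risk nevertheless has order $\log n$. The second term of $\mathcal L_\rho$ therefore cannot be dropped, even if the only nuisance covariate is an intercept.

## 4 Discussion

The cost of adaptivity depends on the number of adaptive covariates, and not on the number or the law of the i.i.d. ones. Several points remain open.

- The universal constant from our proof is far too large for practical confidence sets.
- We do not know whether $\log(n+\|X\|_F^2/\rho)$ in Theorem 3.1 can be replaced by $\log n$. This matters only for superpolynomially large covariates.
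- Our lower bound uses noise whose conditional variance varies, as Assumption A permits. It does not settle the rate for Gaussian noise of known variance when $n$ is comparable to $k$.
- We do not address asymptotic normality, the subject of [12, Theorem 3.4].

## References

1. Y. Abbasi-Yadkori, D. Pál, C. Szepesvári. Improved algorithms for linear stochastic bandits. *NeurIPS*, 2011.
2. F. Chen, J. Qian, A. Rakhlin, N. Zhivotovskiy. Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.
3. D. Davis, S. Power. The sharp one-dimensional convex sub-Gaussian comparison constant. arXiv:2604.03170.
4. V. de la Peña, M. Klass, T. L. Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* 32, 2004.
5. Y. Deshpande, L. Mackey, V. Syrgkanis, M. Taddy. Accurate inference for adaptive linear models. *ICML*, 2018.
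6. W. Hoeffding. Probability inequalities for sums of bounded random variables. *JASA* 58, 1963.
7. K. Khamaru, Y. Deshpande, T. Lattimore, L. Mackey, M. Wainwright. Near-optimal inference in adaptive linear regression. arXiv:2107.02266.
8. T. L. Lai, C. Z. Wei. Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* 10, 1982.
9. T. Lattimore. A lower bound for linear and kernel regression with adaptive covariates. *COLT*, 2023.
10. T. Lattimore, C. Szepesvári. *Bandit Algorithms*. Cambridge University Press, 2020.
11. L. Lei, P. Ding. Regression adjustment in completely randomized experiments with a diverging number of covariates. arXiv:1806.07585.
12. L. Lin, M. Ying, S. Ghosh, K. Khamaru, C.-H. Zhang. Statistical limits of adaptive linear models: low-dimensional estimation and inference. *NeurIPS*, 2023. arXiv:2310.00532.
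13. M. Lindon, D. W. Ham, M. Tingley, I. Bojinov. Anytime-valid linear models and regression adjusted causal inference in randomized experiments. arXiv:2210.08589.
14. M. Rudelson, R. Vershynin. Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18, 2013.
15. R. Serfling. Probability inequalities for the sum in sampling without replacement. *Ann. Statist.* 2, 1974.
16. Z. Shen, H. Zenati, N. Kallus, A. Gretton, K. Khamaru, A. Bibaut. Efficient inference after directionally stable adaptive experiments. arXiv:2602.21478.
17. R. van Handel. On the subgaussian comparison theorem. arXiv:2512.18588.
18. M. Wainwright. *High-Dimensional Statistics*. Cambridge University Press, 2019.
19. M. Ying, K. Khamaru, C.-H. Zhang. Adaptive linear estimating equations. *NeurIPS*, 2023.
20. Y. Zhang. Sharp one-dimensional sub-Gaussian comparison in convex order. arXiv:2604.26819.

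# Appendix

## A Proofs

We use two elementary bounds. For a standard Gaussian vector $\xi$ and $0\preceq A\preceq I$,

$$\mathbb E\exp(\xi^\top A\xi/4)\le\exp(\operatorname{tr}A/2). \tag{5}$$

Under Assumption A, writing $e^{a^2/2}=\mathbb Ee^{a\xi_1}$ and iterating conditional expectations gives

$$\mathbb E\exp\big(\|\varepsilon\|^2/(4v^2)\big)\le2^{n/2}. \tag{6}$$

### A.1 Auxiliary lemmas

Let $\pi$ be a uniform random permutation of $[n]=\{1,\dots,n\}$. *Side information* means a random element independent of $\pi$. A sequence $(\alpha_t)_{t\le n}$ is *online* if $\alpha_t$ is a function of $\pi(1),\dots,\pi(t-1)$ and the side information. Its *placement* $\alpha^\pi\in\mathbb R^n$ is defined by $\alpha^\pi_{\pi(t)}=\alpha_t$.

**Lemma A.1.** *Let $(\phi_t)$ be an online sequence that visits each of $n$ slots exactly once. The bijection $\psi$ from slots to $[n]$ given by $\psi(\phi_t)=\pi(t)$ is uniform and independent of the side information.*

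**Lemma A.2.** *Let $(b_t)$ be online and take each value $b\in\{0,\dots,m\}$ exactly $c_b$ times, with $c_b$ deterministic. Put $J_b=\{\pi(t):b_t=b\}$, and let $\mathcal J$ be generated by these sets and the side information. Let $\alpha_t\in[0,1]$ be online and satisfy*

$$\Big\lceil\sum_{t:b_t=b}\alpha_t\Big\rceil\le pc_b\quad\text{for all }b,$$

*where $p\le1/2$. For $T>0$, put $\kappa=2/T+2pe^{4T}$. Then every $\mathcal J$-measurable $h\in\mathbb R^n$ that sums to zero on each $J_b$ satisfies*

$$\mathbb E[\exp\langle\alpha^\pi,h\rangle\mid\mathcal J]\le4^{m+1}\exp(\kappa\|h\|^2).$$

For the next lemma, fix $\eta\in(0,1/100)$. A *scheme* consists of:

- $n$ slots, divided into bins $0,\dots,m$ of sizes $c_0,\dots,c_m$;
- a center $\mu_b$ and a radius $\Delta_b$ for each bin, with $\Delta_0=0$ and $\Delta_b>0$ for $b\ge1$;
- a type $+1$, $0$ or $-1$ for each slot, such that in each bin $b\ge1$ the types $\pm1$ are equally frequent and at most $3\eta c_b$ slots have type $0$;
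- a rule that assigns time $t$ to an unused slot, given $x_1,\dots,x_t$.

A number $x$ *suits* a slot of bin $b$ and type $\tau$ if $|x-\mu_b|\le\Delta_b$ and, when $\tau\neq0$, also $|x-\mu_b-\tau\Delta_b|\le2\eta\Delta_b$. A sequence *fits* the scheme if each term suits its assigned slot.

**Lemma A.3.** *For $N\ge n\ge2$ there is a family of at most $N^{C_\eta}$ schemes, each with $m\le C_\eta\log N$, such that every sequence in $\{-N,\dots,N\}^n$ fits one of them.*

For an orthogonal projection $Q$, write

$$f_Q(w,e)=2w^\top Qe-w^\top Qw .$$

The next lemma is the core of the argument.

**Lemma A.4.** *Let $Q$ be a fixed orthogonal projection on $\mathbb R^n$, and let $g\sim\mathcal N(0,I_n)$ be independent of $\pi$. Let $(x_t)$ be online with side information $g$ and take values in $\zeta\{-N,\dots,N\}$, where $\zeta>0$ and $N\ge n\ge2$. Then*

$$\mathbb E\exp\{cf_Q(x^\pi,g)\}\le N^C .$$

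**Lemma A.5.** *In the setting of Theorem 3.1 with $v=1/5$, every fixed $\lambda\in\mathbb R^k$ satisfies*

$$\mathbb E\big[\exp\{cf_Q(X\lambda,\varepsilon)\}\,(n+\|X\lambda\|)^{-C}\big]\le1 .$$

The lemmas are proved in Sections A.6–A.10.

### A.2 Proof of Theorem 3.1

Dividing the responses by $5v$, we may assume $v=1/5$. Put $V_\rho=V+\rho I$, $W=\|S\|^2_{V_\rho^{-1}}$ and $r=\|X\|_F/\sqrt\rho$. Note that $f_Q(X\lambda,\varepsilon)=2\lambda^\top S-\lambda^\top V\lambda$.

Integrate Lemma A.5 over $\lambda\sim\mathcal N(0,(2c\rho)^{-1}I_k)$ and complete the square. This gives

$$\mathbb E\Big[e^{cW}\det(V_\rho/\rho)^{-1/2}\;\mathbb E_\Lambda(n+\|X\Lambda\|)^{-C}\Big]\le1,$$

where, given the data, $\Lambda\sim\mathcal N(V_\rho^{-1}S,(2cV_\rho)^{-1})$.

Since $V_\rho\succeq\rho I$, we have $\mathbb E_\Lambda\|X\Lambda\|\le r(\sqrt W+(2c)^{-1/2})$. By Jensen's inequality,

$$\mathbb E_\Lambda(n+\|X\Lambda\|)^{-C}\ge(n+r)^{-C}\big(1+(2c)^{-1/2}+\sqrt W\big)^{-C}\ge(n+r^2)^{-C'}e^{-cW/2}.$$

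In the last step we used $n\ge2$ to absorb constants. Hence

$$\mathbb E\exp(cW/2-C''\mathcal L_\rho)\le1 .$$

Markov's inequality gives (3), and Jensen's inequality gives the bound in expectation. Finally, (4) follows from $V^{-1}\preceq(1+\rho/\lambda_{\min}(V))V_\rho^{-1}$. ∎

### A.3 Proof of Corollary 3.2

Put $L=\log(nU\det(I+X^\top X)/\delta)$. By (6), with probability at least $1-\delta$,

$$\|\mathbf P_{QX}\varepsilon\|^2\le\|\varepsilon\|^2\le4v^2\{n+\log(1/\delta)\}.$$

This proves the claim on the event $L>c_Kn$, for any fixed $c_K>0$. It remains to treat $L\le c_Kn$, and for this we may assume $\log(1/\delta)\le c_Kn$.

Let $\bar Z=Z-\mathbb EZ$ and $r=(d+\log(1/\delta))/n$. The standard sub-Gaussian bounds (see [18, Theorem 6.5]) give, with probability at least $1-\delta$,

$$\|\bar Z^\top\bar Z/n-\operatorname{Cov}(z_1)\|_{\rm op}\le C\nu^2(\sqrt r+r),\qquad\|\bar Z^\top\mathbf 1/n\|^2\le C\nu^2r .$$

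For $C_K$ large and $c_K$ small, it follows that $\bar Z^\top\bar Z\succeq\tilde Z^\top\tilde Z\succeq n\sigma_{\min}I/2$.

Let $X_+=[X,\sqrt U\mathbf 1]$, so that $\det(I+X_+^\top X_+)\le(1+nU)\det(I+X^\top X)$. Apply (2) to $X_+$ and $\bar Za$, for each $a$ in a $1/2$-net of the unit sphere of size at most $5^d$. With probability at least $1-\delta$,

$$\|\bar Z^\top X_+\gamma\|^2\le C\nu^2(d+L)(\|X_+\gamma\|^2+\|\gamma\|^2)\quad\text{for all }\gamma .$$

Take $w=X\lambda$ in case (a) and $w=\tilde X\lambda$ in case (b). Since $(\mathbf 1^\top X\lambda/n)^2\le U\|\lambda\|^2$, in both cases $w=X_+\gamma$ with $\|\gamma\|^2\le2\|\lambda\|^2\le2\|w\|^2$. In case (b) we also have $\tilde Z^\top w=\bar Z^\top w$.

The squared norm of the projection of $w$ onto the columns of $Z$ in case (a), or of $\tilde Z$ in case (b), is therefore at most

$$CK\,\frac{d+L}{n}\,\|w\|^2\le\frac12\|w\|^2 .$$

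Thus $V\succeq I/2$ in case (a), and $V\succeq\tilde V\succeq I/2$ in case (b). Apply (4) with $\rho=1$, noting that $\mathcal L_1+\log(1/\delta)\le2L$. For centered OLS, apply it with nuisance covariates $(1,z_i)$. A union bound and a rescaling of $\delta$ finish the proof. ∎

### A.4 Proof of Proposition 3.3

Let $z_i=\tau_ig_i$, where $g_i\sim\mathcal N(0,I_{d-2})$ and $\tau_i$ is independent and uniform on $\{1,\zeta\}$, with $\zeta\in(0,1)$. Take $\theta^*=0$, $\beta^*=0$ and independent Rademacher noise, so that $y_i=\varepsilon_i$.

Put $\omega_t=\sum_{s\le t}4^{-s}\varepsilon_s$ and choose

$$x_1=(1,0),\qquad x_2=(0,1),\qquad x_t=4^{t-n}(-\omega_{t-1},1)\quad(t\ge3).$$

Then $I\preceq X^\top X\preceq2nI$, and the assumptions hold with $\nu=1$ and $\sigma_{\min}=1/2$.

For $\lambda=4^n(1,\omega_n)$ and $t\ge3$ we have $|x_t^\top\lambda-\varepsilon_t|\le1/3$. With $e_1,e_2$ the first two basis vectors of $\mathbb R^n$, this gives

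$$\|Q(\varepsilon-X\lambda)\|\le\sqrt n/3+(1+4^n)(\|Qe_1\|+\|Qe_2\|).$$

Consider the event that $\tau_1=\tau_2=1$ and at most $d-2$ of the $\tau_i$ equal $1$. Its probability tends to $1/4$. On this event the rows with $\tau_i=1$ are almost surely linearly independent, so $e_1$ and $e_2$ can be interpolated exactly on those rows. Hence $\|Qe_1\|+\|Qe_2\|\to0$ as $\zeta\to0$.

We can therefore choose $\zeta=\zeta_n$ so that $\|Q(\varepsilon-X\lambda)\|\le\sqrt n/3+1$ with probability $1/4-o(1)$. Also, $\|Q\varepsilon\|^2$ has mean $n-d+2=n/3+O(1)$ and variance at most $2n$. With probability $1/4-o(1)$, therefore,

$$\|\mathbf P_{QX}\varepsilon\|^2\ge\|Q\varepsilon\|^2-\|Q(\varepsilon-X\lambda)\|^2\ge2n/9-o(n).\qquad∎$$

### A.5 Proof of Theorem 3.4

**Upper bound.** We have $\check\theta-\theta^*=(V+I)^{-1}(S-\theta^*)$, so

$$\|\check\theta-\theta^*\|_V^2\le2\|S\|^2_{(V+I)^{-1}}+2k .$$

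Moreover $\mathcal L_1\le k\log(1+2n/k)+\log(3n)$, and $\log n\le k\log(en/k)$. Theorem 3.1 gives the claim.

**Two models with the same data.** Let $k\ge2$, $q=k-1$ and $T=\lfloor n/q\rfloor\ge2$. Allot $T$ fixed rounds to each of $q$ arms. In any leftover rounds, set $x=0$ and $y=0$.

In round $t$ of arm $j$, a sign $\xi_{j,t}$ is drawn, and

$$m_{j,t}=\frac1{t+1}\sum_{s<t}\xi_{j,s},\qquad x=-m_{j,t}e_1+e_{j+1},\qquad y=\xi_{j,t}-m_{j,t}.$$

The covariate is a function of earlier observations. Take $\beta^*=0$, draw $Z$ independently of the signs, and consider two cases.

- Under $\mathbb P_\omega$, for $\omega\in[-1,1]^q$, the signs are independent with $\mathbb E\xi_{j,t}=\omega_j$. Here $\theta^*=(1,\omega)$ and the noise is $\xi_{j,t}-\omega_j$.
- Under $\mathbb P_0'$, the sign $\xi_{j,t}$ has conditional mean $m_{j,t}$. Here $\theta^*=0$ and the noise is $\xi_{j,t}-m_{j,t}$.

By Hoeffding's lemma, all these models belong to $\mathcal M(P)$. If $\omega$ is uniform on $[-1,1]^q$, then $m_{j,t}$ is the posterior mean of $\omega_j$. The mixture of the laws $\mathbb P_\omega$ is therefore exactly $\mathbb P_0'$. With $\mathbb E$ now denoting expectation under this common law, every estimator has maximal risk at least

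$$\tfrac12\mathbb E\big[V_1\{\check\theta_1^2+(\check\theta_1-1)^2\}\big]\ge\tfrac14\mathbb EV_1 .$$

**The information.** Let $\bar Q$ project onto the orthogonal complement of the arm indicators and the columns of $Z$. Then $V_1=\|\bar QXe_1\|^2$, and $\bar Q$ is independent of $Xe_1$.

The law of $\bar Q$ is invariant under permuting rounds within an arm and under exchanging arms. Also, $\bar Q$ annihilates each arm indicator. On the $qT$ allotted rounds, $\mathbb E\bar Q$ is therefore block diagonal, with every block equal to $a(I_T-\mathbf 1\mathbf 1^\top/T)$ for a single number $a$.

Taking traces gives $aq(T-1)\ge q(T-1)-(d-k)$. Since $q(T-1)\ge n-2k\ge2(d-k)$, we get $a\ge1/2$.

Each sequence $(m_{j,t})_t$ is a martingale with $\mathbb Em_{j,t}^2=\frac13-\frac2{3(t+1)}$. Writing $\bar m_j$ for its average,

$$D_T:=\mathbb E\sum_{t\le T}(m_{j,t}-\bar m_j)^2=\frac2{3T}\sum_{s<t\le T}\Big(\frac1{s+1}-\frac1{t+1}\Big).$$

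This is positive for $T\ge2$, and $D_T/\log T\to2/3$. Since $T\ge\max\{2,n/(2k)\}$,

$$\mathbb EV_1=aqD_T\ge ck\log(en/k).$$

For $k=1$, use one arm with $T=n$ and $x_t=-m_{1,t}$, and let $\omega$ be the coefficient of the constant coordinate of $z$. The same argument applies, with $a\ge(n-d+1)/(n-1)\ge1/2$. In this case $\mathbb EV\le D_n=O(\log n)$, as stated after the theorem. ∎

### A.6 Proof of Lemma A.1

Fix the side information. From $\psi$ one recovers $\phi_1$, then $\pi(1)=\psi(\phi_1)$, then $\phi_2$, and so on. So $\pi\mapsto\psi$ is an injection between two sets of size $n!$, and it preserves the uniform law. ∎

### A.7 Proof of Lemma A.2

**One bin.** Let $h\in\mathbb R^\ell$ sum to zero, and let $S_i(h)$ be its partial sums in a uniformly random order, with $S_0=0$. We claim that

$$\mathbb E\exp\Big(\max_{i\le p\ell}S_i(h)\Big)\le4e^{\kappa\|h\|^2}. \tag{7}$$

Obtain $h'$ from $h$ by zeroing the entries larger than $T$ in modulus and then subtracting the mean. Then

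$$\|h'\|\le\|h\|,\qquad\|h'\|_\infty\le2T,\qquad\|h-h'\|_1\le2\|h\|^2/T .$$

Put $i_0=\lfloor p\ell\rfloor$ and $\lambda=\ell/(\ell-i_0)\le2$. The process $M_i=\ell S_i(h')/(\ell-i)$ is a martingale, and $\max_{i\le i_0}S_i(h')\le\max_{i\le i_0}M_i$.

Apply Doob's $L^2$ inequality to $e^{M_i/2}$. Then use Hoeffding's theorem that a convex function of the sample sum has larger expectation under sampling with replacement than without [6, Theorem 4]. This gives

$$\mathbb Ee^{\max_{i\le i_0}M_i}\le4\Big(\frac1\ell\sum_je^{\lambda h_j'}\Big)^{i_0}\le4\exp\Big(p\sum_j(e^{\lambda h_j'}-1-\lambda h_j')\Big)\le4\exp\big(2pe^{4T}\|h\|^2\big).$$

Adding the truncation error $2\|h\|^2/T$ proves (7).

**Several bins.** Fix the side information. Let $A_t$ be the sum of $\alpha_s$ over $s\le t$ with $b_s=b_t$. For $\tau\in[0,1)$, define

$$\chi_t=\lfloor\tau+A_t\rfloor-\lfloor\tau+A_t-\alpha_t\rfloor\in\{0,1\}.$$

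This sequence is online, has at most $pc_b$ ones in bin $b$, and satisfies $\int_0^1\chi_t\,d\tau=\alpha_t$. By Jensen's inequality it suffices to prove the bound for $\chi$, with $\tau$ fixed.

Give bin $b$ a row of $c_b$ slots. Send time $t$ to the leftmost free slot of its bin if $\chi_t=1$, and to the rightmost free slot otherwise. By Lemma A.1, given the sets $J_b$, the rows carry independent uniform orderings of these sets.

The contribution of bin $b$ to $\langle\chi^\pi,h\rangle$ is a partial sum of length at most $pc_b$ in its ordering. Multiplying (7) over the bins proves the lemma. ∎

### A.8 Proof of Lemma A.3

Constants in this proof depend on $\eta$. Let

$$\Gamma=\{0\}\cup\{\pm(1+\eta)^j:0\le j\le\lceil\log_{1+\eta}(2N)\rceil\},$$

so that $|\Gamma|\le C\log N$. We attach a short description to each sequence $x$, count the descriptions, and build a scheme from each one.

**Description.** Let $M$ be the $\lceil n/2\rceil$-th largest entry of $x$. The *label* of $x_t$ is $x_t-M$ rounded away from zero to $\Gamma$.

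For $i\le n/2$, pair the $i$-th largest entry with the $i$-th smallest. Their labels are the endpoints of an interval containing $0$, and these intervals decrease with $i$. List the distinct nondegenerate intervals as $I_1\supsetneq\dots\supsetneq I_q$, where $I_r$ arises from $n_r\ge1$ pairs. Then $q\le|\Gamma|$, and all entries outside these pairs have label $0$.

If $q=0$, set $m=0$. Otherwise let $r_1=1$, and let $r_{b+1}$ be the least $r>r_b$ with

$$n_r\ge\eta\,2^{-(r-r_b)}n_{r_b}.$$

When no such $r$ exists, set $m=b$ and $r_{m+1}=q+1$.

*Group* $b$ consists of the entries in pairs with interval $I_r$ for $r_b\le r<r_{b+1}$. It has at most $2(1+\eta)n_{r_b}$ entries. Put

$$j_b=\lfloor\log_{1+\eta}n_{r_b}\rfloor,\qquad a_b=\lceil(1+\eta)^{j_b}\rceil .$$

Then $a_b\le n_{r_b}\le(1+\eta)a_b$, so group $b$ has at most $2a_b+\lfloor5\eta a_b\rfloor$ entries. The description of $x$ is $\big(M,(I_{r_b},j_b)_{b\le m}\big)$.

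**Counting.** There are at most $2N+1$ values of $M$. The interval endpoints form two monotone sequences in $\Gamma$ of length $m\le|\Gamma|$. This leaves at most $(|\Gamma|+1)16^{|\Gamma|}\le N^C$ choices.

The definition of $r_{b+1}$ gives $j_{b+1}\ge j_b-C(r_{b+1}-r_b)$. So the total decrease of $(j_b)$ is at most $C\log N$. Since $0\le j_b\le C\log N$, its total variation, starting from $j_0=0$, is at most an integer $R\le C\log N$. There are at most $2^m\binom{m+R}m\le N^C$ such sequences. Hence there are at most $N^C$ descriptions.

**Slots.** Given a description, bin $b\ge1$ receives two kinds of slots.

- It has $2a_b$ *rigid* slots. Of these, $a_b$ have type $+1$ and accept only the right endpoint of $I_{r_b}$ as a label. The other $a_b$ have type $-1$ and accept only the left endpoint.
- Its *flexible* slots have type $0$ and accept any label in $I_{r_b}$.

To specify the flexible slots, form a list: $\lfloor5\eta a_1\rfloor$ slots for bin $1$, then $\lfloor5\eta a_2\rfloor$ for bin $2$, and so on. End the list with $n$ slots of type $0$ for bin $0$, which accept only the label $0$. Keep the first $n-2\sum_ba_b$ slots of the list. Acceptance sets decrease along the list.

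Let $\mu_b$ and $\Delta_b$ be the midpoint and half-length of $M+I_{r_b}$, and let $\mu_0=M$. A number whose label is accepted by a slot suits that slot. Indeed, $x_t-M$ lies between $0$ and its label, and it differs from the label by at most $\eta$ times the label's modulus. Bin $b$ has at most $5\eta a_b\le3\eta c_b$ slots of type $0$, as required.

If $x$ has this description, its entries can be matched perfectly to accepting slots. Put $a_b$ pairs with interval $I_{r_b}$ into the rigid slots of bin $b$. Put the rest of group $b$ into the flexible slots of bin $b$ in the full list, and put all remaining entries into bin $0$. Then move entries toward the front of the list to close the gaps.

**The online rule.** Assign time $t$ to a free rigid slot that accepts its label, if there is one. Otherwise use the last free flexible slot in the list that accepts it. If neither exists, use any free slot.

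This rule preserves the existence of a perfect matching between the remaining entries and the free slots. Suppose the rule picks slot $\phi$, while the matching sends $t$ to $\phi'\ne\phi$ and sends $t'$ to $\phi$.

- If $\phi$ is rigid, then $t$ and $t'$ have the same label.
- If $\phi$ is flexible, then $\phi'$ is an earlier flexible slot, so it accepts every label that $\phi$ accepts.

In both cases $t$ and $t'$ can be swapped. By induction, $x$ fits the scheme built from its own description. ∎

### A.9 Proof of Lemma A.4

Put $T_0=2^{11}$, and fix a universal $\eta\in(0,1/100)$ with $12\eta e^{4T_0}\le2^{-10}$. Apply Lemma A.3, rescaled by $\zeta$. After summing over schemes, it suffices to prove for each scheme that

$$\mathbb E\big[\exp\{cf_Q(x^\pi,g)\}\,\mathbf 1\{x\text{ fits}\}\big]\le e^{C(m+1)}. \tag{8}$$

Fix a scheme. Its slot sequence is online. By Lemma A.1, the sets $J_b\subseteq[n]$ of units sent to the bins are independent of $g$.

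Call a random variable $Y$ *controlled* if $\mathbb Ee^{cY}\le e^{C(m+1)}$ for some universal $c,C>0$. By Hölder's inequality, a sum of a fixed number of controlled variables with universal positive coefficients is controlled.

**Normalized weights.** Call bin $b\ge1$ *active* if $c_b\ge\eta^{-2}$. Define an online sequence $(u_t)$ as follows.

- If time $t$ goes to an active bin $b$ and $x_t$ suits its slot, put $u_t=(x_t-\mu_b)/\Delta_b$.
- If it goes to an active bin and $x_t$ does not suit its slot, let $u_t$ be the type of the slot.
- Otherwise put $u_t=0$.

We write $u$ for the placement of this sequence. Let $D$ be diagonal, equal to $\Delta_b$ on each active $J_b$ and to $0$ elsewhere.

Let $\mathcal U$ be spanned by all the indicators $\mathbf 1_{J_b}$ and by the coordinate vectors of units in inactive bins $b\ge1$. Then $\dim\mathcal U\le1+m\eta^{-2}$. If $x$ fits, then $x^\pi-Du\in\mathcal U$.

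Let $Q_1$ project onto $\operatorname{range}(Q)\cap\mathcal U^\perp$, so that $Q-Q_1$ is a projection of rank at most $\dim\mathcal U$. With $\gamma=10^{-8}$ and $B=Q_1D$, define

$$H=\gamma B^\top B(I+\gamma B^\top B)^{-1},\qquad G=\gamma BB^\top(I+\gamma BB^\top)^{-1},$$

$$s=\operatorname{tr}H=\operatorname{tr}G,\qquad h=\sqrt\gamma\,B^\top(I-G)g .$$

The matrices $H$ and $G$ depend only on the sets $J_b$, and they lie between $0$ and $I$. Every vector in the range of $B^\top$ sums to zero on each $J_b$ and vanishes outside the active bins. This applies to $h$ and to the range of $H^{1/2}$. Moreover,

$$\|h\|^2=g^\top G(I-G)g\le g^\top Gg,\qquad\|Bu\|^2\ge u^\top Hu/\gamma .$$

**The basic inequality.** If $x$ fits, then

$$\begin{aligned}
f_Q(x^\pi,g)&\le g^\top(Q-Q_1)g+2\langle Bu,g\rangle-\|Bu\|^2\\
&=g^\top(Q-Q_1)g+\big\{2\langle Bu,Gg\rangle-\tfrac12\|Bu\|^2\big\}+\tfrac2{\sqrt\gamma}\langle u,h\rangle-\tfrac12\|Bu\|^2\\
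&\le g^\top(Q-Q_1)g+2g^\top Gg+\tfrac2{\sqrt\gamma}\langle u,h\rangle-\tfrac1{2\gamma}u^\top Hu .
\end{aligned}$$

We show below that the following variables are controlled:

$$Y_1=g^\top(Q-Q_1)g,\qquad Y_2=g^\top Gg-2s, \tag{9a}$$

$$Y_3=\langle u,h\rangle-88\|h\|^2, \tag{9b}$$

$$Y_4=s/8-u^\top Hu. \tag{9c}$$

Substituting them gives

$$f_Q(x^\pi,g)\le Y_1+\Big(2+\frac{176}{\sqrt\gamma}\Big)Y_2+\frac{2Y_3}{\sqrt\gamma}+\frac{Y_4}{2\gamma}+\Big(4+\frac{352}{\sqrt\gamma}-\frac1{16\gamma}\Big)s .$$

The coefficient of $s$ is negative, so (8) follows.

**Proof of claim (9a).** Condition on the sets $J_b$ and apply (5). For $Y_1$, use $\operatorname{tr}(Q-Q_1)\le1+m\eta^{-2}$.

**Proof of claim (9b).** Put $\alpha_t=(u_t+1)/8$ in active bins and $\alpha_t=0$ elsewhere. Then $\langle u,h\rangle=8\langle\alpha^\pi,h\rangle$. In an active bin, $\lceil\sum\alpha_t\rceil\le c_b/4+1\le c_b/2$.

Lemma A.2 applies with $p=1/2$ and $T=1/4$, for which $\kappa=8+e\le11$. It gives $\mathbb Ee^{Y_3/8}\le4^{m+1}$.

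**Proof of claim (9c).** We compare $u$ with a vector of nearly independent signs.

For each active bin, draw independently a $\operatorname{Binomial}(c_b,1/2)$ variable $K_b$, conditioned on $|K_b-c_b/2|\le\eta c_b$. By Chebyshev's inequality, the conditioning event has probability at least $3/4$. Add these variables to the side information.

List the slots of the bin in the type order $+1,0,-1$. Give the first $K_b$ slots the sign $+1$ and the others the sign $-1$. Let $\sigma_t$ be the sign of the slot of time $t$, with $\sigma_t=0$ in inactive bins, and write $\sigma$ for the placement.

Without the conditioning on the $K_b$, Lemma A.1 would make the active coordinates of $\sigma$ i.i.d. Rademacher given the sets $J_b$. The conditioning multiplies probabilities by at most $(4/3)^m$.

For i.i.d. Rademacher signs, the Hanson–Wright inequality [14] states that

$$\mathbb P\big(|\sigma^\top H\sigma-\operatorname{tr}H|>t\big)\le2\exp\big(-c\min\{t^2/\|H\|_F^2,\;t/\|H\|_{\rm op}\}\big).$$

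Since $\|H\|_F^2\le s$ and $\|H\|_{\rm op}\le1$, our signs satisfy

$$\mathbb P\big(s/2-\sigma^\top H\sigma>t\big)\le2(4/3)^me^{-ct/2}\qquad(t\geq 0).$$

Hence $s/2-\sigma^\top H\sigma$ is controlled.

Next we bound $u-\sigma$. In an active bin, at most $3\eta c_b$ slots have type $0$, and at most $\eta c_b$ other slots have a sign different from their type. On all remaining slots, $|u_t-\sigma_t|\le2\eta$. The sum of $|u_t-\sigma_t|$ over the bin is therefore at most $10\eta c_b$.

Write $u-\sigma=2\alpha_+-2\alpha_-$, where $2\alpha_\pm$ are the positive and negative parts. Each $\alpha_\pm$ is the placement of an online sequence in $[0,1]$. Its sum over an active bin, rounded up, is at most $5\eta c_b+1\le6\eta c_b$. Lemma A.2 applies with $p=6\eta$ and $T=T_0$, for which $\kappa\le2^{-9}$.

Let $\xi$ be an independent standard Gaussian vector. By Lemma A.2 and (5),

$$\begin{aligned}
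\mathbb E\Big[e^{\alpha_\pm^\top H\alpha_\pm/(8\kappa)}\,\Big|\,\mathcal J\Big]
&=\mathbb E_\xi\,\mathbb E\Big[e^{\langle\alpha_\pm,H^{1/2}\xi\rangle/(2\sqrt\kappa)}\,\Big|\,\mathcal J\Big]\\
&\le4^{m+1}\,\mathbb E_\xi e^{\xi^\top H\xi/4}\le4^{m+1}e^{s/2}.
\end{aligned}$$

So $\alpha_\pm^\top H\alpha_\pm-4\kappa s$ is controlled. Finally,

$$u^\top Hu\ge\tfrac12\sigma^\top H\sigma-8\sum_\pm\alpha_\pm^\top H\alpha_\pm .$$

Since $64\kappa\le1/8$, this yields

$$Y_4\le\tfrac12\big(s/2-\sigma^\top H\sigma\big)+8\sum_\pm\big(\alpha_\pm^\top H\alpha_\pm-4\kappa s\big),$$

and the right side is controlled. ∎

### A.10 Proof of Lemma A.5

**Convex comparison.** Let $\xi$ be $1$-sub-Gaussian and $g_0\sim\mathcal N(0,1)$. For $a\ge0$,

$$\mathbb E(\xi-a)_+\le\int_a^\infty e^{-t^2/2}dt\le1.3\,e^{-a^2/2}\le4\,\mathbb E[g_0\mathbf 1\{g_0>a\}]\le\mathbb E(5g_0-a)_+ .$$

Applying this to $-\xi$ and using $\mathbb E\xi=0$ gives the same comparison for $a<0$. Hence every $(1/5)$-sub-Gaussian variable $\varepsilon_0$ satisfies

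$$\mathbb E\varphi(\varepsilon_0)\le\mathbb E\varphi(g_0)\quad\text{for all convex }\varphi. \tag{10}$$

**Reduction to a finite population.** In this step, let $w_t$ be a function of $x_t$ with values in $\Lambda=\zeta\{-N,\dots,N\}$, where $N\ge n$. We show that

$$\mathbb E\exp\{cf_Q(w,\varepsilon)\}\le N^C . \tag{11}$$

Draw $\pi$ independently of all the data, and define $z^\circ$ by $z^\circ_{\pi(t)}=z_t$. Let $Q^\circ$ be the residual projection built from $z^\circ$. Then $f_Q(w,\varepsilon)=f_{Q^\circ}(w^\pi,\varepsilon^\pi)$. Let $\mathcal G_t$ be generated by $z^\circ$, $\pi(1),\dots,\pi(t)$ and $\mathcal F_t$. We need two facts.

First, given $\mathcal F_{t-1}$, $x_t$ and $\pi(1),\dots,\pi(t-1)$, the vectors $z_t,\dots,z_n$ are i.i.d. and independent of the rest of $\pi$. The unused entries of $z^\circ$ are therefore independent of their arrival order. So $\pi(t)$ is uniform on the unused indices given $(\mathcal G_{t-1},x_t)$.

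Second, $(\pi,z_{t+1},\dots,z_n)$ is independent of $\mathcal F_t$. So $\varepsilon_t$ remains $(1/5)$-sub-Gaussian given $(\mathcal G_{t-1},x_t,\pi(t))$.

Fix $z^\circ$. A history of length $t$ is a list $\mathsf h=(j_s,w_s,e_s)_{s\le t}$ of distinct indices, weights in $\Lambda$ and noise values. For a complete history, let $\Phi_n$ be $\exp(cf_{Q^\circ})$ evaluated at the placed weights and noise values. Define backwards

$$\Phi_{t-1}(\mathsf h)=\max_{a\in\Lambda}\frac1{n-t+1}\sum_{j\text{ unused}}\mathbb E\,\Phi_t\big(\mathsf h,(j,a,g_0)\big).$$

Each $\Phi_t$ grows at most exponentially in the noise values, so it is finite. It is also convex in them, because $\Phi_n$ is convex and maxima and averages preserve convexity.

By (10) and the two facts above, $\Phi_t$ evaluated along the actual history is a supermartingale. Thus

$$\mathbb E[e^{cf_Q(w,\varepsilon)}\mid z^\circ]\le\Phi_0 .$$

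Now $\Phi_0$ is the expected terminal value of the maximizing rule when units arrive in uniform order with i.i.d. standard Gaussian noise. That rule is online with side information $g$, where $g_j$ is the noise of unit $j$. Lemma A.4 gives $\Phi_0\le N^C$, which proves (11).

**Removing the discretization.** Let $w=X\lambda$, and let $R\ge1$ be an integer. Obtain $w'$ by clipping each entry of $w$ to $[-R,R]$ and rounding it to a multiple of $1/n$.

If $\|w\|\le R$, then $\|w-w'\|\le1/(2\sqrt n)$. Using $\|Qw\|^2\ge\frac12\|Qw'\|^2-\|w-w'\|^2$, we get

$$f_Q(w,\varepsilon)\le2f_Q(w'/2,\varepsilon)+\|\varepsilon\|^2/n+2 .$$

Apply (11) to $w'/2$ with $N=nR$. By (6) and Jensen's inequality, $\mathbb Ee^{\|\varepsilon\|^2/n}\le\sqrt2$. The Cauchy–Schwarz inequality then gives, for universal $c_1,C_1>0$,

$$\mathbb E\big[e^{c_1f_Q(w,\varepsilon)}\mathbf 1\{\|w\|\le R\}\big]\le(nR)^{C_1}.$$

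Let $R$ be the least element of $\{1,2,4,\dots\}$ with $R\ge\|w\|$. Then $nR\le(n+\|w\|)^2$. Summing over the possible values of $R$,

$$\mathbb E\big[e^{c_1f_Q(w,\varepsilon)}(n+\|w\|)^{-2C_1-2}\big]\le\sum_{j\ge0}\frac1{n2^j}\le1 .\qquad∎$$
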